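\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Non-vanishing of Poincar\'e series]{A short proof of the non-vanishing of Poincar\'e series for congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kimmel proved that for square-free $N$ and large even $k$, the Poincar\'e series $P_{k,m,N}$ has a simple zero at $i\infty$ whenever $m\leq (k-1)^2N^2/(16\pi^2)$.
We give a short proof, in a slightly wider range, which uses nothing about Bessel functions beyond their generating function.
The same argument sharpens his theorem for prime level, with Weil's bound in place of Katz's equidistribution theorem.
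\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $m,N$ be positive integers and let $k\geq 4$ be even.
The $m$-th Poincar\'e series of weight $k$ and level $N$ is the cusp form
$$
P_{k,m,N}(z)=\sum_{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash\Gamma_0(N)}
(cz+d)^{-k}\,e\left(m\,\frac{az+b}{cz+d}\right).
$$
Here $e(z)=e^{2\pi iz}$, and the subgroups $\Gamma_0(N)$ and $\Gamma_\infty$ of $\mathrm{SL}_2(\ZZ)$ are given by the conditions $N\mid c$ and $c=0$ respectively.

Deciding which of these series are zero is an old open problem.
Its case $k=12$, $N=1$ is Lehmer's question on the vanishing of $\tau(m)$ \cite{Lehmer}.
Rankin \cite{Rankin} obtained $P_{k,m,1}\not\equiv0$ in a range $m\leq k^{2-o(1)}$, and Lehner \cite{Lehner} and Mozzochi \cite{Mozzochi} treated other groups.
Kimmel \cite{Kimmel} then showed that if $N$ is square-free and $k$ is large, already the first Fourier coefficient of $P_{k,m,N}$ is non-zero for $m\leq (k-1)^2N^2/(16\pi^2)$.
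Andersen, Donahey and Ellingford \cite{ADE} made his proof explicit, and they attribute an earlier explicit version in level one to Jenkins and Rouse \cite{JR}.
Using congruences, Jiang and Zhang \cite{JZ} have recently obtained $P_{k,m,1}\not\equiv 0$ for $k\geq16$ and $m\leq e^{k/50}$.
Their result makes no claim about the first coefficient.

The purpose of this paper is to simplify the proof of Kimmel's theorem.
We keep his plan, which is to show that the first term dominates the Kloosterman--Bessel series for the coefficient.
In \cite{Kimmel} and \cite{ADE} the first term and the tail are estimated separately, and this takes three results on Bessel functions:
\begin{itemize}
\item Paris's inequality $J_\nu(\nu\delta)\geq\delta^\nu J_\nu(\nu)$ for $0<\delta\leq1$ \cite{Paris};
\item the bound $J_\nu(\nu)\gg\nu^{-1/3}$ at the turning point, from Cauchy's asymptotic formula or an explicit version of it;
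\item the bound $J_\nu(\nu\delta)\ll\nu^{-1/2}(e\delta/2)^\nu$ from \cite{Rankin}.
\end{itemize}
We use none of them, because we never estimate the first term.
The Bessel values $J_{k-1}(x/c)$ in the tail are linear combinations, with small coefficients, of $J_{k-1}(x),J_k(x),J_{k+1}(x),\dots$.
By a maximum principle, the largest number in this list is the first one.
It is therefore non-zero and can be factored out of the whole series, whatever its size.

\subsection*{Notations}
From now on $k$ is even and $k\geq16$.
We write $v_\infty(f)$ for the index of the first non-zero Fourier coefficient of $f$ at $i\infty$, so that any finite bound on $v_\infty(f)$ implies $f\not\equiv0$.
A bar denotes the multiplicative inverse to the modulus of the sum in which it occurs.

\section{Main results}

In level one the statement is as follows.

\begin{theorem}\label{thm-one}
If $k$ is sufficiently large and $1\leq m<\frac{k^2}{16\pi^2}$, then $v_\infty(P_{k,m,1})=1$.
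\end{theorem}

This is the case $N=1$ of the main theorem:

\begin{theorem}\label{thm-main}
For each square-free $N$ there is a $k_0(N)$ such that $v_\infty(P_{k,m,N})=1$ whenever
$$
k\geq k_0(N)\qquad\text{and}\qquad 1\leq m<\frac{k^2N^2}{16\pi^2}.
$$
In particular $P_{k,m,N}\not\equiv0$ in this range.
\end{theorem}

These statements contain \cite[Theorems 2.1 and 2.2]{Kimmel}, where the range is $m\leq (k-1)^2N^2/(16\pi^2)$.

We add two further applications of the argument, in which the weight does not depend on the level.
Neither is needed for Theorem \ref{thm-main}.

\begin{theorem}\label{thm-prime}
If $p$ is prime, $k\geq16$ and $1\leq m<\frac{k^2p^{3/2}}{800\pi^2}$, then $v_\infty(P_{k,m,p})\leq50\sqrt p$.
\end{theorem}

This removes a factor $p^{\epsilon}$ from both the range and the conclusion of \cite[Theorem 2.3]{Kimmel}.
The proof there relies on Katz's equidistribution theorem \cite{Katz}, whereas Weil's bound is enough for ours.
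We do not treat the extension to several prime factors in \cite[Theorem 2.4]{Kimmel}, for which we have no substitute for Katz's theorem.

\begin{theorem}\label{thm-uniform}
If $N$ is square-free, $k\geq16$ and $1\leq m<\frac{k^2N}{32\pi^2}$, then $v_\infty(P_{k,m,N})\leq2N$.
\end{theorem}

The corresponding result \cite[Theorem 2.5]{Kimmel} assumes that $\gcd(m,N)=1$ and that $k$ grows with the number of prime factors of $N$.
Both conditions, as well as square-freeness, were already removed in \cite[Theorem 4]{ADE} by a second moment argument.
We include the theorem because here it follows just by choosing the largest Kloosterman sum.

\section{Preliminary lemmas}

\subsection{Fourier expansion of $P_{k,m,N}$}
Let $p_{k,N}(m;n)$ be the coefficient of $e(nz)$ in $P_{k,m,N}(z)$, for $n\geq1$.
Our starting point is Petersson's formula \cite[Chapter 3]{Iwaniec}:
\begin{equation}\label{eq-petersson}
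p_{k,N}(m;n)=\delta_{m,n}+2\pi i^k\left(\frac nm\right)^{\frac{k-1}{2}}
\sum_{c\geq1}\frac{K(m,n,cN)}{cN}\,J_{k-1}\left(\frac{4\pi\sqrt{mn}}{cN}\right).
\end{equation}
The Kloosterman sums in it are
$$
K(a,b,q)=\sum_{u\in(\ZZ/q\ZZ)^*}e\left(\frac{au+b\bar u}{q}\right),
$$
and the Bessel functions $J_\ell$ are defined by the Laurent expansion
\begin{equation}\label{eq-generating}
G(x,w)=\exp\left(\frac x2\left(w-\frac1w\right)\right)=\sum_{\ell\in\ZZ}J_\ell(x)w^\ell
\qquad(w\neq0).
\end{equation}

\subsection{Kloosterman sums}
Trivially $|K(a,b,q)|\leq q$.
For coprime $q$ and $r$, the Chinese remainder theorem gives
\begin{equation}\label{eq-crt}
K(a,b,qr)=K(a,b\bar r^{\,2},q)\,K(a,b\bar q^{\,2},r).
\end{equation}
The next fact is classical \cite[p.~63]{Iwaniec}, and it plays the same role here as in \cite{Kimmel}.

\begin{lemma}\label{lem-K}
If $N$ is square-free, then no sum $K(a,b,N)$ is zero.
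\end{lemma}

\begin{proof}
By \eqref{eq-crt} it suffices to treat a prime modulus $p$.
Then $K(a,b,p)$ is a sum of $p-1$ terms, each a $p$-th root of unity, so $K(a,b,p)^p\equiv-1\pmod p$ in the ring of algebraic integers.
If the sum were zero, $1/p$ would be an algebraic integer.
\end{proof}

\subsection{Bessel functions}
Since \eqref{eq-generating} converges at $w=1$, we have
\begin{equation}\label{eq-zero}
\lim_{\ell\to\infty}J_\ell(x)=0\qquad\text{for each fixed }x.
\end{equation}
The following lemma is all the analysis we need.

\begin{lemma}\label{lem-J}
If $0<x<k$, then $J_{k-1}(x)\neq0$ and
$$
|J_{k-1}(x/c)|\leq e^{k/2}c^{1-k}\,|J_{k-1}(x)|\qquad\text{for all }c\geq1.
$$
\end{lemma}

\begin{proof}
Let $A=\max_{\ell\geq k-1}|J_\ell(x)|$.
The maximum is attained by \eqref{eq-zero}, and $A>0$ because $G(x,w)$ grows faster than any power of $w$ as $w\to+\infty$.
Applying $w\frac{\partial}{\partial w}$ to \eqref{eq-generating} gives
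$$
\ell J_\ell(x)=\frac x2\bigl(J_{\ell-1}(x)+J_{\ell+1}(x)\bigr).
$$
Hence $|J_\ell(x)|\leq\frac x\ell A<A$ for every $\ell\geq k$, and so $|J_{k-1}(x)|=A>0$.

Now put $t=\frac x2(1-c^{-2})$, so that $0\leq t<k/2$ and $G(x/c,cw)=e^{t/w}G(x,w)$.
Comparing the coefficients of $w^{k-1}$ gives
$$
c^{k-1}J_{k-1}(x/c)=\sum_{j\geq0}\frac{t^j}{j!}\,J_{k-1+j}(x),
$$
and the right side is at most $e^tA\leq e^{k/2}A$ in absolute value.
\end{proof}

\begin{remark}
The two identities just derived are the classical recurrence and multiplication theorem \cite[(10.6.1), (10.23.1)]{DLMF}, and it is well known that $J_\ell(x)$ decreases in $\ell$ beyond $x$.
The lemma is a relative of Paris's upper bound $J_\nu(\nu\delta)\leq\delta^\nu e^{\nu(1-\delta)}J_\nu(\nu)$ \cite{Paris}, which is applied to \eqref{eq-petersson} in \cite{JS,BDM} for $x$ near $\nu=k-1$.
Those papers measure each term against $J_\nu(\nu)$.
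Measuring against $J_\nu(x)$ itself is what lets us cover the whole range with no lower bound.
\end{remark}

\section{Proofs of main results}

Suppose that $x=4\pi\sqrt{mn}/N<k$.
By Lemma \ref{lem-J} we may factor the non-zero number $J_{k-1}(x)$ out of \eqref{eq-petersson}:
\begin{equation}\label{eq-factored}
p_{k,N}(m;n)=\delta_{m,n}+\frac{2\pi i^k}{N}\left(\frac nm\right)^{\frac{k-1}2}J_{k-1}(x)\,\bigl(K(m,n,N)+R\bigr),
\end{equation}
where $|R|\leq e^{k/2}\sum_{c\geq2}c^{-k}|K(m,n,cN)|$.
Comparison with an integral gives $\sum_{c\geq2}c^{2-k}\leq2^{2-k}\left(1+\frac2{k-3}\right)\leq5\cdot2^{-k}$.
Thus, if $|K(m,n,cN)|\leq Bc^2$ for all $c\geq2$, then
\begin{equation}\label{eq-R}
|R|\leq\eta_kB,\qquad\text{where }\ \eta_k=5\left(\frac{\sqrt e}{2}\right)^k.
\end{equation}
Note that $\eta_k\to0$ as $k\to\infty$, and that $\eta_k\leq\eta_{16}<\frac14$.

\begin{proof}[Proof of Theorems \ref{thm-one} and \ref{thm-main}]
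Take $n=1$.
The hypothesis on $m$ says that $x<k$, and the trivial bound on Kloosterman sums allows $B=N$.
As $m$ varies, $|K(m,1,N)|$ takes finitely many values.
Their minimum $\kappa_N$ is positive by Lemma \ref{lem-K}.
Once $k$ is so large that $\eta_kN<\kappa_N$, we have $K(m,1,N)+R\neq0$, and \eqref{eq-factored} gives $p_{k,N}(m;1)\neq0$ for every $m\geq2$ in the range.
For $m=1$ the same formula gives
$$
|p_{k,N}(1;1)-1|\leq4\pi\,|J_{k-1}(4\pi/N)|,
$$
which is less than $1$ for large $k$ by \eqref{eq-zero}.
\end{proof}

\begin{remark}
The case $m=1$ in fact holds for every $k\geq16$, by a standard argument.
The Petersson product $\langle f,P_{k,1,N}\rangle$ is a positive constant times the first coefficient of the cusp form $f$ \cite[Theorem 3.3]{Iwaniec}.
Taking for $f$ the product $\Delta E_{k-12}$ of the discriminant and an Eisenstein series shows that $P_{k,1,N}\not\equiv0$.
Taking $f=P_{k,1,N}$ then shows that $p_{k,N}(1;1)\neq0$.
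So Theorem \ref{thm-main} holds as soon as $k\geq16$ and $\eta_kN<\kappa_N$.
Since $\kappa_1=1$, Theorem \ref{thm-one} holds for all $k\geq16$, which is the threshold found in \cite[Theorem 1]{ADE}.
It fails for $k=14$, where there are no non-zero cusp forms of level one.
\end{remark}

The main theorem is now proved, and we turn to the two further applications.
By \eqref{eq-factored} and \eqref{eq-R}, we have $v_\infty(P_{k,m,N})\leq n$ provided that $n\neq m$, that $x<k$, and that for some $B>0$
\begin{equation}\label{eq-criterion}
|K(m,n,N)|\geq\frac B4
\qquad\text{and}\qquad
|K(m,n,cN)|\leq Bc^2\quad\text{for all }c\geq2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-uniform}]
Fix $m$ and put $M(q)=\max_{n\in\ZZ}|K(m,n,q)|$.
This function is multiplicative, by \eqref{eq-crt} and the Chinese remainder theorem.
Also $1\leq M(q)\leq q$, where the lower bound holds because the average of $K(m,n,q)e(-n/q)$ over $n\bmod q$ is $e(m/q)$.
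Given $c$, let $d=\gcd(c,N)$.
Since $N$ is square-free, $N/d$ is coprime to $cd$, and so
\begin{equation}\label{eq-M}
M(cN)=M(cd)\,M(N/d)\leq c^2M(N/d)\leq c^2M(N).
\end{equation}
By periodicity, at least two integers $n\in[1,2N]$ satisfy $|K(m,n,N)|=M(N)$.
Choose one with $n\neq m$.
Then $x<k$ by the hypothesis on $m$, and \eqref{eq-criterion} holds with $B=M(N)$.
\end{proof}

The last proof uses Weil's bound \cite{Weil}, namely $|K(a,b,p)|\leq2\sqrt p$ for $p\nmid ab$, together with the standard method of completing a short sum.

\begin{proof}[Proof of Theorem \ref{thm-prime}]
The hypothesis on $m$ gives $x<k$ for every $n\leq50\sqrt p$.
We need such an $n$, different from $m$, which satisfies \eqref{eq-criterion} with $N=p$.
Recall that $K(a,b,p)=-1$ when $p$ divides exactly one of $a$ and $b$.

If $p\mid m$, take $n=1$ and $B=1$.
Indeed $|K(m,1,p)|=1$.
For $p\nmid c$ we have $|K(m,1,cp)|\leq c$ by \eqref{eq-crt}, and for $p\mid c$ we have $|K(m,1,cp)|\leq cp\leq c^2$.

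Now let $p\nmid m$.
Then $M(p)\leq2\sqrt p$, so by \eqref{eq-M} we may take $B=2\sqrt p$.
It remains to find $n\neq m$ with $1\leq n\leq50\sqrt p$ and $|K(m,n,p)|^2\geq p/4$.
Opening the square gives
$$
|K(m,n,p)|^2=\sum_{h\bmod p}T(h)\,e\left(\frac{nh}p\right),
\qquad
T(h)=\sum_{\substack{u,v\in(\ZZ/p\ZZ)^*\\u-v=h}}e\left(\frac{m(\bar u-\bar v)}p\right).
$$
Clearly $T(0)=p-1$.
For $h\neq0$, the ratio $s=u\bar v$ runs once over the residues other than $0$ and $1$, and $h(\bar u-\bar v)=2-s-\bar s$.
Therefore
$$
|T(h)|=\left|e(2m\bar h/p)\,K(-m\bar h,-m\bar h,p)-1\right|\leq3\sqrt p\qquad(h\neq0).
$$

Let $H=\lceil24\sqrt p\,\rceil$ and $D(h)=\sum_{a=1}^He(ah/p)$.
For $h\neq0$, the sum $D(h)$ is unchanged if $H$ is replaced by its remainder modulo $p$.
Parseval's identity thus gives $\sum_{h\neq0}|D(h)|^2\leq pH$, and
$$
\sum_{a,b=1}^H|K(m,a+b,p)|^2=\sum_{h\bmod p}T(h)D(h)^2\geq(p-1)H^2-3p^{3/2}H.
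$$
At most $H$ pairs have $a+b=m$, and each contributes at most $4p\leq3p^{3/2}$.
The other pairs, of which there are at most $H^2$, contribute at least
$$
\tfrac12pH^2-6p^{3/2}H\geq\tfrac14pH^2.
$$
One of them gives the required $n=a+b\leq2H\leq50\sqrt p$.
\end{proof}

\end{document}
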